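# Stability in the Marcinkiewicz theorem: a proof by Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Fryntov proved that a ridge function of moderate growth which is harmonic in a wide strip is close to a quadratic. We prove their theorem by applying one contour integral twice. The argument also gives an explicit constant, under weaker hypotheses.

## 1. Known results and what is new

Throughout, $z=x+iy$. The following is the main theorem of [EF].

**Theorem A (Eremenko–Fryntov).** *Let $u$ be subharmonic in $\mathbb C$ and harmonic in the strip $|x|<\Delta$. Suppose that $u$ has the ridge property $u(x+iy)\le u(iy)$, that*
$$\liminf_{r\to\infty}\frac{\log\max\{u(ir),u(-ir)\}}{r}=0,$$
*and that $u(0)=u_x(0)=u_y(0)=0$, $u_{yy}(0)=1$. Then, with an absolute constant $c_0$,*
$$|u(z)+\operatorname{Re}(z^2/2)|\le c_0|z|^3/\Delta\qquad\text{for }|z|\le\Delta/3 .$$

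Letting $\Delta\to\infty$ gives the theorem of Marcinkiewicz [Ma] on zero-free characteristic functions and its extension by Ostrovskii. See [VOU] for the history and a short proof of the zero-free case. Theorem A also implies a quantitative central limit theorem, first proved under stronger hypotheses by Michelen and Sahasrabudhe [MS1]. Dinh, Ghosh, Tran and Tran [DGTT] treat zero-free discs, with an additional factor depending on the size of the characteristic function.

The simplest proof of Theorem A that I know of is the one in [EF]. It has three stages:

1. A reflection argument and two applications of the Phragmén–Lindelöf theorem show that $u$ decreases away from the ridge.
2. A lower bound is stated, without proof, for the normal derivative of the Poisson kernel of a square.
3. These are combined to show that the normalized family is locally uniformly bounded, which bounds the Taylor coefficients.

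**The new contribution is a proof that replaces all three stages by a single formula, (5) below.** It uses only the residue theorem and the Borel–Carathéodory inequality, whose one-line proof is included. It yields the following stronger statement, in which the strip is turned to be horizontal.

**Theorem 1.** *Let $F$ be holomorphic in the strip $|y|<\Delta$, with $F(0)=F'(0)=0$, $F''(0)=1$ and*
$$\operatorname{Re}F(x+iy)\le \operatorname{Re}F(x).\tag{1}$$
*Put $M(r)=\max\{\operatorname{Re}F(r),\operatorname{Re}F(-r)\}$, and suppose that*
$$\liminf_{r\to\infty}\frac{\log M(r)}{r}\le\frac{2\pi}{\Delta}.\tag{2}$$
*Then*
$$|F'''(z)|\le\frac{2\pi}{\Delta}\,\frac{e^{2\pi|x|/\Delta}}{\cos^3(\pi y/\Delta)}\qquad\text{for }|y|<\Delta/2.\tag{3}$$

**Theorem 1 implies Theorem A with $c_0=70$.** In the strip $|y|<\Delta$, write $u(iz)=\operatorname{Re}F(z)$ with $F$ holomorphic and $F(0)=0$. Then (1) and (2) hold. The ridge property gives $u_x=0$ on the imaginary axis, so $F'(t)=u_y(it)$ for real $t$. Hence $F'(0)=0$ and $F''(0)=1$.

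In the disc $|z|\le\Delta/3$, (3) gives $|F'''|\le16\pi e^{2\pi/3}/\Delta<420/\Delta$. By Taylor's formula,
$$|F(z)-z^2/2|\le 70|z|^3/\Delta\qquad\text{for }|z|\le\Delta/3.\tag{4}$$
Replace $z$ by $-iz$ and take real parts. ∎

## 2. Proof of Theorem 1

**Lemma.** *Let $G$ be holomorphic in a neighbourhood of the strip $|y|\le\pi/2$ and real on $\mathbb R$, with $\operatorname{Im}G(t+i\pi/2)\ge0$ for all real $t$. Suppose that $\max_{|y|\le\pi/2}|G(\pm r+iy)|=o(e^{2r})$, for both signs, along some sequence $r\to\infty$. Then*
$$G'(z)=\frac1\pi\int_{-\infty}^{\infty}\frac{\operatorname{Im}G(t+i\pi/2)}{\cosh^2(t-z)}\,dt\qquad\text{for }|y|<\pi/2,\tag{5}$$
*and the integral converges absolutely and locally uniformly. In particular, $G'\ge0$ on $\mathbb R$.*

*Proof.* Integrate $G(\zeta)/\sinh^2(\zeta-z)$ around the rectangle with vertices $\pm r\pm i\pi/2$, where $r>|x|$. The only singularity inside is $\zeta=z$, with residue $G'(z)$. The vertical sides contribute $o(1)$ along the given sequence. On the horizontal sides we have $\sinh^2(t\pm i\pi/2-z)=-\cosh^2(t-z)$, and the two values $G(t\pm i\pi/2)$ are conjugate. Therefore
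$$2\pi i\,G'(z)=2i\int_{-r}^{r}\frac{\operatorname{Im}G(t+i\pi/2)}{\cosh^2(t-z)}\,dt+o(1).$$
For $z=0$ the integrand is nonnegative, so it is integrable over $\mathbb R$. Absolute and locally uniform convergence for the other $z$ follows from
$$|\cosh(t-z)|\ \ge\ \cosh(t-x)\cos y\ \ge\ e^{-|x|}\cosh t\,\cos y .\tag{6}$$
Letting $r\to\infty$ along the sequence gives (5). ∎

*Proof of Theorem 1.* It suffices to show that
$$\text{if }\Delta>\pi,\quad\text{then}\quad|F'''(z)|\le\frac{2e^{2|x|}}{\cos^3y}\quad\text{for }|y|<\pi/2.\tag{7}$$
Indeed, for $0<a<\Delta/\pi$ the function $a^{-2}F(az)$ satisfies the hypotheses with $\Delta/a>\pi$ in place of $\Delta$. Applying (7) to it and letting $a\uparrow\Delta/\pi$ gives (3). So assume $\Delta>\pi$.

**Growth.** By (1), the function $y\mapsto\operatorname{Re}F(x+iy)$ has a maximum at $y=0$. Hence $\operatorname{Im}F'(x)=0$ and $\operatorname{Re}F''(x)\ge0$. Since $F(0)=F'(0)=0$, it follows that $F$ is real, convex and nonnegative on $\mathbb R$.

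Let $z_0=\pm r$ and $A=M(r+\Delta)$. By (1) and convexity, $\operatorname{Re}F\le A$ in the disc $|z-z_0|<\Delta$. Write $F(z)=\sum b_n(z-z_0)^n$, so that $0\le b_0\le A$. For $n\ge1$ and $\rho<\Delta$ we have the Borel–Carathéodory inequality
$$|b_n|\rho^n=\frac1\pi\left|\int_0^{2\pi}\bigl(A-\operatorname{Re}F(z_0+\rho e^{i\theta})\bigr)e^{-in\theta}\,d\theta\right|\le2(A-b_0)\le 2A.$$
Taking $\pi<\rho<\Delta$ and summing the series, we get
$$|F(z)|+|F'(z)|\le C_\Delta\,M(r+\Delta)\qquad\text{for }|z\mp r|\le\pi.\tag{8}$$
Since $2\pi/\Delta<2$, (2) shows that the right side is $o(e^{2r})$ along a sequence $r\to\infty$. This verifies the growth hypothesis in both applications of the Lemma below.

**First application.** Let
$$G(z)=\frac{F(z+i\pi/2)-F(z-i\pi/2)}{2i}.$$
For real $t$, the value $G(t)=\operatorname{Im}F(t+i\pi/2)$ is real, and by (1),
$$\operatorname{Im}G(t+i\pi/2)=\tfrac12\bigl(F(t)-\operatorname{Re}F(t+i\pi)\bigr)\ge0 .$$
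The Lemma gives $G'(t)\ge0$.

**Second application.** The function $F'$ is real on $\mathbb R$, and $\operatorname{Im}F'(t+i\pi/2)=G'(t)\ge0$. So the Lemma applies to $F'$ and gives
$$F''(z)=\frac1\pi\int_{-\infty}^\infty\frac{G'(t)}{\cosh^2(t-z)}\,dt .\tag{9}$$
Differentiate, and use $|\sinh(t-z)|\le\cosh(t-x)$ together with (6):
$$|F'''(z)|\le\frac2\pi\int_{-\infty}^\infty\frac{|\sinh(t-z)|}{|\cosh(t-z)|^3}\,G'(t)\,dt\le\frac{2e^{2|x|}}{\cos^3y}\cdot\frac1\pi\int_{-\infty}^\infty\frac{G'(t)}{\cosh^2t}\,dt .$$
By (9), the last factor equals $F''(0)=1$. This proves (7), and with it Theorems 1 and A. ∎

## 3. Complements

Nothing in this section is needed for Theorem A.

### Sharpness

For $\lambda>0$, the function $F(z)=(e^{\lambda z}-1-\lambda z)/\lambda^2$ is normalized and satisfies (1) in the whole plane. It has $r^{-1}\log M(r)\to\lambda$ and $F'''(z)=\lambda e^{\lambda z}$.

For $\lambda=2\pi/\Delta$, equality holds in (3) on the whole half-line $z\ge0$. For $\lambda>2\pi/\Delta$, (3) fails at $z=0$. Thus the bound (3) is attained, and Theorem 1 becomes false if the constant in (2) is increased.

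### The whole strip

The radius $\Delta/3$ in Theorem A can be replaced by $\theta\Delta$ for any $\theta<1$, with $c_0$ depending only on $\theta$.

To see this, first let $\Delta>\pi$. For real $z$, a shift of the variable in (9) gives
$$F''(2z)=\frac1\pi\int_{-\infty}^\infty\frac{G'(t+z)}{\cosh^2(t-z)}\,dt.$$
For complex $z$ with $|y|<\pi/2$, (5) and (6) give $|G'(t+z)|\le e^{2|x|}G'(t)/\cos^2y$. The integrand is therefore bounded in modulus by
$$\frac{e^{4|x|}}{\cos^4y}\cdot\frac{G'(t)}{\cosh^2t}.$$
So the identity extends to $|y|<\pi/2$ by analytic continuation, and $|F''(2z)|\le e^{4|x|}/\cos^4y$. Rescaling as before, we obtain for every $\Delta$
$$|F''(z)|\le\frac{e^{2\pi|x|/\Delta}}{\cos^4\bigl(\pi y/(2\Delta)\bigr)}\qquad\text{for }|y|<\Delta.$$
Cauchy's estimate gives $|F'''|\le C_\theta/\Delta$ on $|z|\le\theta\Delta$, and Taylor's formula proves the claim.

### Normal approximation

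For completeness we derive Theorem 2 of [EF], with an explicit constant. As in [MS1] and [EF], the deduction uses Esseen's smoothing inequality. Let $\Phi$ be the standard normal distribution function.

**Corollary.** *Let $X$ have mean $\mu$ and variance $\sigma^2>0$, and put $X^*=(X-\mu)/\sigma$. Suppose that the characteristic function $f$ of $X$ is entire, has no zeros in $|x|<\delta$, and satisfies*
$$\liminf_{r\to\infty}\frac{\log^+\log\max_{|z|=r}|f(z)|}{r}\le\frac{2\pi}{\delta}.$$
*Then $\sup_s|\mathbb P(X^*\le s)-\Phi(s)|\le1100/(\sigma\delta)$.*

*Proof.* Put $\Delta=\sigma\delta$ and
$$F(z)=\log\mathbb E e^{zX^*}=-\mu z/\sigma+\log f(-iz/\sigma),\qquad F(0)=0.$$
This function is holomorphic for $|y|<\Delta$, is normalized as in Theorem 1, and satisfies (2). It satisfies (1) because $|\mathbb Ee^{zX^*}|\le\mathbb Ee^{xX^*}$.

Let $T=\Delta/280$. For real $t$ with $|t|\le T$, (4) shows that $R=F(it)+t^2/2$ satisfies $|R|\le70|t|^3/\Delta\le t^2/4$. Since $|e^R-1|\le|R|e^{|R|}$,
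$$|\mathbb Ee^{itX^*}-e^{-t^2/2}|\le70|t|^3e^{-t^2/4}/\Delta .$$
Esseen's inequality [Fe, Ch. XVI, §3, Lemma 2] states that
$$\sup_s|\mathbb P(X^*\le s)-\Phi(s)|\le\frac1\pi\int_{-T}^T\frac{|\mathbb Ee^{itX^*}-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.$$
As $\int_{\mathbb R} t^2e^{-t^2/4}dt=4\sqrt\pi$, the right side is at most
$$\frac{280}{\Delta}\left(\frac1{\sqrt\pi}+\frac{24}{\pi\sqrt{2\pi}}\right)<\frac{1100}{\Delta}.\qquad∎$$

For comparison, [MS1] gives the constant $2^{3257}$ for $X\in\{0,\dots,n\}$, and [EF] does not specify a constant.

## 4. Credit for the ingredients

Formula (5) is classical in substance. It is the differentiated Schwarz formula for a strip, and it is closely related to Robertson's representation of typically real functions [Ro].

The function $G$ is a holomorphic version of the difference $u(z)-u(e^{i\gamma}z)$ used by Michelen and Sahasrabudhe in [MS1], to which they apply Poisson integration in [MS2]. They first prove that $u$ decreases away from the ridge, as [EF] also does, and deduce that the difference is positive.

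Here the order is reversed. The ridge inequality itself gives the sign of $\operatorname{Im}G$ on one line. Formula (5) then gives the one instance of monotonicity that is needed, $\operatorname{Im}F'(t+i\pi/2)\ge0$, and the same formula turns it into the final estimate.

## References

[DGTT] T.-C. Dinh, S. Ghosh, H.-S. Tran and M.-H. Tran, *Gaussian fluctuations for spin systems and point processes: near-optimal rates via quantitative Marcinkiewicz's theorem*, arXiv:2107.08469.

[EF] A. Eremenko and A. Fryntov, *Stability in the Marcinkiewicz theorem*, arXiv:2106.14078.

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Ma] J. Marcinkiewicz, *Sur une propriété de la loi de Gauss*, Math. Z. 44 (1939), 612–618.

[MS1] M. Michelen and J. Sahasrabudhe, *Central limit theorems and the geometry of polynomials*, arXiv:1908.09020.

[MS2] M. Michelen and J. Sahasrabudhe, *Anti-concentration of random variables from zero-free regions*, Discrete Analysis 2022:13; arXiv:2102.07699.

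[Ro] M. S. Robertson, *On the coefficients of a typically-real function*, Bull. Amer. Math. Soc. 41 (1935), 565–572.

[VOU] A. M. Vishnyakova, I. V. Ostrovskii and A. M. Ulanovskii, *On a conjecture of Yu. V. Linnik*, Leningrad Math. J. 2 (1991), no. 4.
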